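# On the Cost of a Second Error in Text Indexing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove unconditional lower bounds for indexing a text of length $n$ over an integer alphabet for pattern matching with a constant number $k$ of mismatches or differences. The bounds hold in the cell-probe model, for randomized indexes, and even if a query only asks whether a pattern of length $m$ occurs at all.

For one error, $O(m+\mathrm{occ})$ query time is known to be possible in $O(n\lg^\varepsilon n)$ words. We show that for two or more errors this query time requires $n^{1+\Omega(1)}$ words. Within $n\lg^{O(1)}n$ words and for every $k\ge2$, a query time of $O(m+f(n)+\mathrm{occ})$ forces $f(n)=\Omega\big((\lg n/\lg\lg n)^{1-2^{-k}}\big)$. In the same space, patterns of length $m\le(\lg n/\lg\lg n)^{1/(k+1)}$ need $\Theta(m^k)$ probes. The main tool is a cell sampling argument that classifies memory cells on $k$ scales.

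As a counterpart, we give an $O(n)$-word index for $k$ differences with $O(m+\lg^{O(k)}n\cdot(1+\mathrm{occ}))$ query time on any integer alphabet.

## 1 Introduction

We study how much work an index needs to find a pattern with $k$ errors in a static text, where $k$ is a constant. Without errors, the suffix tree takes linear space and reports all $\mathrm{occ}$ occurrences in $O(m+\mathrm{occ})$ time. With one error, the same time is possible in almost linear space [4].

From two errors on, all known indexes of near-linear size pay more on large alphabets. Some enumerate modifications of the pattern and spend at least $m^k$ time. Others follow the errata tree of Cole et al. [9] and spend an additional polylogarithmic term. Fischer, Köppl, and Kurpicz [11] regard this cost as inherent and therefore distribute the enumeration over several processors. To our knowledge, however, no lower bound has excluded a linear-space word RAM index with $O(m+\mathrm{occ})$ query time for every constant $k$. Kociumaka and Radoszewski [14] recently pointed out that the existing lower bounds say nothing for $k=O(1)$.

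We show that no such index exists. Our hard texts consist of short words in which $k$ symbols are blanked out. A pattern has about $m^k$ places to look for a match, one for each choice of the blanks. We prove that a typical memory cell is useful for only a few of these places, however the index encodes the text.

### 1.1 Our Results

Consider an index of $sn$ cells with $w$ bits each, and put
$$\lambda:=\frac{\lg n}{\lg(sw)}.$$
Our main result (Thm. 8) is that deciding whether a pattern of length $m\le\lg n$ occurs with at most $k$ mismatches, or with at most $k$ differences, takes
$$\Omega(m^k)\ \text{ probes if } m\le\lambda^{1/(k+1)},\qquad\Omega\big(\lambda^{1-2^{-k}}\big)\ \text{ probes if } m\ge\sqrt\lambda .$$
For every constant $k\ge2$ this has three consequences (Cor. 9).

* Query time $O(m+\mathrm{occ})$ requires $n^{1+\Omega(1)}$ words. Together with [4], this separates one error from two by a polynomial factor in space.
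* In $n\lg^{O(1)}n$ words, an additive term of $\Omega((\lg n/\lg\lg n)^{1-2^{-k}})$ is unavoidable. The exponent is $3/4$ for two errors and tends to $1$.
* In the same space, $p$ processors need $\Omega(m^k/p)$ time on short patterns. So the factor $m^k/p$ in the running time of [11] is necessary there.

The bound $\Omega(m^k)$ is tight (Lemma 10).

Our second result (Thm. 13) shows that a polylogarithmic term is also sufficient for $k$ differences. This holds in $O(n)$ words, and even in $O(n)$ bits on top of a compressed suffix array, which is the space used in [11]. Figure 1 gives an overview.

| errors | words | query time | reference |
|---|---|---|---|
| 1 | $O(n\lg^\varepsilon n)$ | $O(m+\mathrm{occ})$ | [4] |
| $k$ | $O(n^{1+\varepsilon})$ | $O(m+\lg\lg n+\mathrm{occ})$ | [21] |
| $k$ | $O(n\lg^kn)$ | $O(m+\lg^kn\lg\lg n+\mathrm{occ})$ | [9] |
| $k$ mismatches | $O(n\lg^{k-1}n)$ | $O(m+\lg^kn\lg\lg n+\mathrm{occ})$ | [14] |
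| $k$ | $O(n)$ | $\tilde O(m+\sigma^k\lg^{k(k+1)}n+\mathrm{occ})$ | [6], as stated in [5] |
| $k$ mismatches | $O(n)$ | $\tilde O(m+\lg^{4k}n+\mathrm{occ}\lg^{2k}n)$ | [5] |
| $k$ | $O(n)$ | $\tilde O(m+\lg^{4k+1}n+\mathrm{occ}\lg^{2k+1}n)$ | Thm. 13 |
| $k\ge2$ | $n\lg^{O(1)}n$ | **needs** an additive $\Omega((\lg n/\lg\lg n)^{1-2^{-k}})$ | Cor. 9 |
| $k\ge2$ | **needs** $n^{1+\Omega(1)}$ | $O(m+\mathrm{occ})$ | Cor. 9 |

**Figure 1.** Bounds for constant $k$. The alphabet size is $\sigma$, and $\tilde O(f)$ means $O(f\lg^{O(1)}f)$.

The lower bounds have two limits. First, they do not reach the $\lg^kn$ term of the errata tree. We know of no $\omega(\lg n)$ cell-probe bound in this space regime for any explicit static problem with polynomially many queries.

Second, they use a large alphabet, and this is necessary. For $\sigma=O(1)$, time $O(m+\mathrm{occ})$ is possible in $n\lg^{O(1)}n$ words: use the errata tree if $m\ge\lg^{k+1}n$, and tabulate the answers for all shorter patterns that have an occurrence.

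### 1.2 Related Work

The closest lower bounds are due to Cohen-Addad, Feuilloley, and Starikovskaya [8]. One assumes the Strong Exponential Time Hypothesis and needs $k=\Theta(\lg n)$. The other holds for pointer machines and needs $k=\Omega(\sqrt{\lg n})$. Afshani and Nielsen [2] give pointer machine bounds for wildcards and gaps. That model does not cover recent indexes such as [5]. The cell-probe bounds for near neighbor search and partial match [3, 17, 18] use a radius, or a number of wildcards, that grows with $n$.

Our proof builds on the cell sampling method of Panigrahy, Talwar, and Wieder [17] (see also Larsen [16]). In particular, we use their idea that the cells *shatter* the set of queries matching one input object. They apply one shattering threshold to all cells. With one threshold, our argument gives the bound $\Omega(m^k)$ and stops at $\lambda^{k/(k+1)}$. To go further, we introduce $k$ thresholds and an instance whose coordinates have $k$ different ranges. Large sets with small pairwise intersections are a familiar source of pointer machine bounds [1, 7].

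Our upper bound follows Bibbens, Borevitz, and McCauley [5]. For mismatches, they truncate an errata tree and recover its leaves by function inversion [10, 13]. We give a version of the tree that also handles insertions and deletions, and we lose one logarithmic factor against their bound. Thankachan [20] cites a manuscript of Charalampopoulos et al. with further trade-offs for text indexing. We have not seen it and cannot compare it with Thm. 13.

## 2 Preliminaries

We write $[a]=\{1,\dots,a\}$. Let $T$ be a text of length $n$ and $P$ a pattern of length $m>k$, both over an integer alphabet of size $\sigma=n^{O(1)}$. The lower bounds use only the alphabet $[n]$.

A position $i$ is a *$k$-mismatch occurrence* if $T[i..i+m-1]$ has Hamming distance at most $k$ from $P$. It is a *$k$-difference occurrence* if some substring starting at $i$ has edit distance at most $k$ from $P$. A *decision query* asks whether an occurrence exists.

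### 2.1 Cell-Probe Model

A data structure consists of $S$ cells with $w\ge\lg n$ bits each. If it stores the text, the text counts towards $S$. The query algorithm knows the query and reads at most $t$ cells, chosen adaptively. All computation is free.

Preprocessing and query algorithm share a free random string $\rho$. For every input and query, the answer must be correct with probability at least $2/3$. A majority vote over independent copies reduces the error to $1/64$ and increases $S$ and $t$ by constant factors.

A word RAM running for $t$ steps makes $O(t)$ probes, and a PRAM with $p$ processors makes $O(pt)$. A reporting index answers decision queries within its time bound for $\mathrm{occ}=0$: we answer yes as soon as it reports something or exceeds that bound.

### 2.2 Encodings

A short message cannot describe a large set that avoids a random set. We use this fact in the following form.

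**Lemma 1.** *Let $X$ contain each element of a finite set independently with probability $\pi$, and let $\rho$ be independent of $X$. Let $u$ be a random word of a fixed binary prefix-free code, arbitrarily correlated with $X$ and $\rho$. If a subset $Z$ is determined by $u$ and $\rho$, then*
$$\mathbb E|u|\ \ge\ \tfrac\pi2\,\mathbb E|Z|-\mathbb E|Z\cap X|.$$

*Proof.* Fix $\rho$, and let $Z_v$ be the set belonging to the code word $v$. For every fixed $v$,
$$\mathbb E\,e^{-|Z_v\cap X|}=(1-\pi(1-1/e))^{|Z_v|}\le e^{-\pi|Z_v|/2}.$$
Bounding the term for $u$ by the sum over all code words and using Kraft's inequality, we get
$$\mathbb E\,e^{\pi|Z|/2-|Z\cap X|-|u|}\le\sum_ve^{-|v|}\,\mathbb E\,e^{\pi|Z_v|/2-|Z_v\cap X|}\le\sum_v2^{-|v|}\le1.$$
Now apply Jensen's inequality and average over $\rho$. ∎

### 2.3 Suffix Trees

For the upper bound we need a *base index* with access time $t_0$. It returns a symbol of $T$, or the length of the longest common prefix of two suffixes, in $O(t_0)$ time. Given a string, it also locates the longest prefix of that string occurring in $T$, in $O(t_0(\ell+1))$ time if this prefix has length $\ell$.

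The suffix tree with perfect hashing [12] and lowest common ancestor queries takes $O(n)$ words and has $t_0=O(1)$. Alternatively, take a compressed suffix array of $|\mathrm{CSA}|$ bits that accesses the text, the suffix array, and its inverse in time $t_{\mathrm{SA}}$. The compressed suffix tree [19] with the child structure of [11, Lemma 1] then takes $|\mathrm{CSA}|+O(n)$ bits and has $t_0=O(t_{\mathrm{SA}}\lg\lg n)$.

## 3 Subcube Stabbing

We first prove a lower bound for a geometric problem: store a family of subcubes, and decide whether a query point lies in one of them. The plan is to keep a small random sample of the cells. If queries are fast, most subcubes contain enough queries that can be answered from the sample alone. These queries reveal more about the input than the sample can hold.

### 3.1 Cubes

Fix positive integers $r_1,\dots,r_k$, $\beta_0$, and $B\ge16k$. Put $D_0:=1$, and for $g\in[k]$ put
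$$D_g:=r_1\cdots r_g,\qquad\beta_g:=B^{8D_g},\qquad\eta_g:=B^{-3D_g}.$$
Let $D:=D_k$. The set of *points* is
$$Q:=[\beta_0]\times[\beta_1]^{r_1}\times\dots\times[\beta_k]^{r_k}.$$
The $r_g$ coordinates of the factor $[\beta_g]^{r_g}$ form *group* $g$.

A *type* $(i_1,\dots,i_k)\in[r_1]\times\dots\times[r_k]$ selects one coordinate from each group. A *cube* of this type is obtained by leaving the $k$ selected coordinates free and fixing all others. Every cube has $V:=\beta_1\cdots\beta_k$ points. For each of the $D$ types, the $M:=|Q|/V$ cubes of that type partition $Q$. So there are $N:=DM$ cubes, and every point lies in exactly $D$ of them. By a *pair* we mean $(q,C)$, where $C$ is a cube and $q\in C$. There are $NV=D|Q|$ pairs.

In the *subcube stabbing problem*, we store a family $X$ of at most $M$ cubes. A query $q\in Q$ asks whether some cube of $X$ contains $q$.

The next lemma says that a typical point of a small set lies in few cubes in which the set is dense.

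**Lemma 2.** *Let $A\subseteq Q$ with $|A|\le BV$, and let $g\in[k]$. Then*
$$\sum_{C:\ |A\cap C|\ge\eta_gV}|A\cap C|\ \le\ 2D_{g-1}|A|.$$

*Proof.* Fix one of the $D_{g-1}$ values of $(i_1,\dots,i_{g-1})$. Let $\mathcal F$ consist of the cubes in the sum whose type starts with this value. It suffices to show that $\mathcal F$ contributes at most $2|A|$.

Two distinct cubes of the same type are disjoint. If two cubes of $\mathcal F$ have different types, they differ in some group $g'\ge g$. Their intersection then has no free coordinate in group $g'$, and at most one in every other group. In both cases they share at most $V/\beta_g$ points.

Take any $h\le\eta_g\beta_g$ cubes $C_1,\dots,C_h\in\mathcal F$. By inclusion–exclusion,
$$|A|\ \ge\ \sum_j|A\cap C_j|-\frac{h^2V}{2\beta_g}\ \ge\ \sum_j|A\cap C_j|-\frac{h\eta_gV}2\ \ge\ \frac12\sum_j|A\cap C_j|.\tag{1}$$
In particular $BV\ge h\eta_gV/2$, so $h\le2B^{3D_g+1}<B^{5D_g}=\eta_g\beta_g$. The choice $h=\eta_g\beta_g$ is therefore impossible. Hence $|\mathcal F|<\eta_g\beta_g$, and (1) applies to all of $\mathcal F$. ∎

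### 3.2 Sampling Cells on Several Scales

For the next two lemmas, fix the memory contents and the random string of a data structure making
$$t\le\frac{D}{32k}$$
probes. For a cell $c$, let $A_c$ be the set of queries that read $c$. Then $\sum_c|A_c|\le t|Q|$.

We call $c$ *frequent* if $|A_c|>BV$, and *rare* otherwise. There are at most $tM/B$ frequent cells. Let $R(q)$ be the set of rare cells read by $q$.

A rare cell $c$ is *$g$-heavy* for a cube $C$ if $|A_c\cap C|\ge\eta_gV$. A pair $(q,C)$ is *spread* if, for every $g\in[k]$, fewer than $D_{g-1}$ cells of $R(q)$ are $g$-heavy for $C$. By convention, every rare cell is $(k+1)$-heavy. Since $t<D_k$, the condition then holds for $g=k+1$ as well.

**Lemma 3.** *At most $NV/16$ pairs are not spread.*

*Proof.* Fix $g\in[k]$. We count the triples $(q,C,c)$ in which $(q,C)$ is a pair and $c\in R(q)$ is $g$-heavy for $C$. Lemma 2, applied to $A_c$ for each rare $c$, bounds their number by $2D_{g-1}t|Q|$. So at most $2t|Q|$ pairs violate the condition for $g$. Summing over $g$ gives $2kt|Q|\le D|Q|/16$. ∎

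Now sample each rare cell independently with probability $1/B$. The *weight* of a query is
$$\omega(q):=\begin{cases}B^{|R(q)|}&\text{if all cells of }R(q)\text{ are sampled,}\\0&\text{otherwise.}\end{cases}$$
Thus $\mathbb E\,\omega(q)=1$.

**Lemma 4.** *Let $C$ be a cube and $G\subseteq C$ with $|G|\ge V/2$, and suppose that $(q,C)$ is spread for all $q\in G$. Then $\sum_{q\in G}\omega(q)\ge V/4$ with probability at least $1/2$.*

*Proof.* For all $q,q'$, equal or not,
$$\mathrm{Cov}(\omega(q),\omega(q'))=B^{|R(q)\cap R(q')|}-1.$$
Fix $q\in G$, and consider a $q'\in G$ that shares a rare cell with $q$. Heaviness always refers to $C$. Since $D_0=1$, no cell of $R(q)$ is $1$-heavy. We may therefore define the *scale* of $q'$ as the largest $g\in[k]$ such that some cell of $R(q)\cap R(q')$ is not $g$-heavy.

Let $q'$ have scale $g$. Then all shared rare cells are $(g+1)$-heavy, and $R(q)$ contains fewer than $D_g$ such cells. This has two consequences:

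* The covariance is at most $B^{D_g}$.
* The point $q'$ lies in $A_c\cap C$ for one of the fewer than $D_g$ cells $c\in R(q)$ that are $(g+1)$-heavy but not $g$-heavy. So at most $D_g\eta_gV$ points have scale $g$.

Hence
$$\sum_{q'\in G}\mathrm{Cov}(\omega(q),\omega(q'))\le\sum_{g=1}^kD_g\eta_gV\,B^{D_g}=V\sum_{g=1}^kD_gB^{-2D_g}\le\frac{kV}B\le\frac V{16}.$$
The sum of the weights thus has mean $|G|$ and variance at most $|G|V/16$. By Chebyshev's inequality, it is below $|G|/2$ with probability at most $V/(4|G|)\le1/2$. ∎

We can now prove the lower bound for subcube stabbing.

**Lemma 5.** *Consider a data structure for subcube stabbing with $S$ cells, $t$ probes, and error at most $1/64$. Let $W:=w+\lceil\lg S\rceil+2$. If $M>1024$ and $B\ge1024\,W\max(D,S/M)$, then $t>D/(32k)$.*

*Proof.* Suppose that $t\le D/(32k)$. Let $X$ contain each cube independently with probability $\pi:=1/(16D)$. Then $\mathbb E|X|=\pi N=M/16$, so $|X|>M$ has probability at most $1/16$. We define a message $u$ and a set $Z$ of cubes that contradict Lemma 1.

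**The message.** If $|X|>M$, the message is a single 0, and $Z:=\emptyset$. Otherwise we build the data structure for $X$ and $\rho$, and sample its rare cells as above. The message consists of a 1, one record for every frequent or sampled cell, and a final 0. A record consists of a 1, the address, the contents, and a bit telling whether the cell is rare. This code is prefix-free, and
$$\mathbb E|u|\le2+W\Big(\frac{tM}B+\frac SB\Big)\le2+\frac M{512}.\tag{2}$$

**The set $Z$.** For $|X|\le M$, let $Y(C)$ be the total weight of the queries in $C$ that the data structure answers with no. Put $Z:=\{C: Y(C)\ge V/4\}$. This set is determined by $u$ and $\rho$, because we can simulate every query. If the simulation asks for a cell missing from $u$, the weight is $0$. Otherwise we learn both the answer and $|R(q)|$.

**Few cubes of $Z$ are in $X$.** Fix $X$ with $|X|\le M$ and a cube $C\in X$. Every query in $C$ is answered with no with probability at most $1/64$ over $\rho$. For every $\rho$, its expected weight is $1$. So $\mathbb E\,Y(C)\le V/64$, and $\Pr[C\in Z]\le1/16$ by Markov's inequality. Therefore
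$$\mathbb E|Z\cap X|\le\mathbb E|X|/16=M/256.$$

**The set $Z$ is large.** Call a pair $(q,C)$ *good* if $|X|\le M$, the pair is spread, and $q$ is answered with no. This depends on $X$ and $\rho$, but not on the sample. A uniformly random pair can fail to be good for four reasons:

* $|X|>M$, with probability at most $1/16$;
* the pair is not spread, with probability at most $1/16$ by Lemma 3;
* $q$ lies in a cube of $X$, with probability at most $\pi D=1/16$;
* the answer is wrong, with probability at most $1/64$.

These probabilities add up to less than $1/4$. So in expectation, at least $N/2$ cubes have at least $V/2$ good pairs. By Lemma 4, each such cube enters $Z$ with probability at least $1/2$. Hence $\mathbb E|Z|\ge N/4$.

Lemma 1 now gives $\mathbb E|u|\ge\pi N/8-M/256=M/256$. Since $M>1024$, this contradicts (2). ∎

## 4 Lower Bounds for Approximate Pattern Matching

We turn points into patterns and cubes into words. Let $m\ge1+r_1+\dots+r_k$, and extend all points to $m$ coordinates by appending coordinates with the fixed value $1$. The pattern of a point $q$ is
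$$P_q:=(1,q_1)(2,q_2)\cdots(m,q_m),$$
where each $(j,q_j)$ is one symbol. The word $U_C$ of a cube $C$ is defined in the same way, with a new symbol $\star$ at the $k$ free coordinates. The text $T_X$ is the concatenation of the strings $U_C\,\star^{k+1}$ for $C\in X$, followed by any number of further stars.

**Lemma 6.** *The following are equivalent:*

1. *The point $q$ lies in a cube of $X$.*
2. *The pattern $P_q$ has a $k$-mismatch occurrence in $T_X$.*
3. *The pattern $P_q$ has a $k$-difference occurrence in $T_X$.*

*Proof.* If $q\in C$, then $P_q$ and $U_C$ differ only at the $k$ stars. So 1 implies 2, and 2 clearly implies 3.

Now take a substring within edit distance $k$ of $P_q$. Every star in it costs one operation, so it contains at most $k$ stars. Its other symbols therefore come from a single word $U_C$. At least $m-k\ge1$ symbols of $P_q$ are aligned with equal symbols of the substring. As $U_C$ has only $m-k$ symbols other than stars, all of them occur in $P_q$. Each symbol names its coordinate, so $q$ agrees with $C$ on all fixed coordinates. ∎

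The next lemma holds for every $k$, constant or not.

**Lemma 7.** *There are absolute constants $c_0,c_1>0$ with the following property. Let $s\ge1$ and $w\ge\lg n$, and put*
$$B:=\lceil c_0sw^2\rceil,\qquad\Lambda:=\frac{\lg n}{16k\lg B}.$$
*Let $r_1,\dots,r_k$ be positive integers with*
$$1+r_1+\dots+r_k\le m\le\lg n\qquad\text{and}\qquad r_gD_g\le\Lambda\ \text{ for all }g\in[k].$$
*Then every index of $sn$ cells for texts in $[n]^n$ needs at least $c_1D/k$ probes to answer decision queries with $k$ mismatches, or with $k$ differences, for patterns of length $m$.*

*Proof.* The hypothesis implies $\Lambda\ge1$, so $n\ge B^{16}$. In particular $s\le n$, and choosing $c_0$ large makes $n$ as large as we need. Also $B\ge16k$, since $k<m\le w$.

By the choice of $\Lambda$,
$$\prod_{g=1}^k\beta_g^{r_g}=B^{8\sum_gr_gD_g}\le B^{8k\Lambda}=\sqrt n.$$
Let $F:=\prod_{g=1}^k\beta_g^{r_g-1}$ and $\beta_0:=\lfloor n/(2mF)\rfloor\ge1$. Then $M=\beta_0F$ lies between $n/(4m)$ and $n/(2m)$, and thus exceeds $1024$.

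For $|X|\le M$, the words and separators have total length at most $M(m+k+1)\le n$. We pad $T_X$ to length exactly $n$. The number of distinct symbols in all texts and patterns is at most $\beta_0+m\sqrt n+1\le n$.

By Lemma 6, an index for $T_X$ solves subcube stabbing. After reducing its error to $1/64$, it has $S=O(sn)$ cells. We have $W=O(w)$, $D\le\Lambda\le w$, and $S/M=O(sm)=O(sw)$. So $B\ge1024\,W\max(D,S/M)$ for a sufficiently large $c_0$, and Lemma 5 applies. ∎

It remains to choose the group sizes. Equal sizes are suitable for short patterns. For longer patterns, we let each size be about the square root of the previous one.

**Theorem 8.** *Let $k\ge1$ be constant, $s\ge1$, $w\ge\lg n$, and $\lambda=\lg n/\lg(sw)$. Consider a randomized index of $sn$ cells with $w$ bits each for texts in $[n]^n$. Suppose that it answers decision queries with $k$ mismatches, or with $k$ differences, in $t$ probes for patterns of length $m$, where $k<m\le\lg n$. Then*

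*(a) $t=\Omega\big(\min(m^k,\lambda^{k/(k+1)})\big)$, and*

*(b) $t=\Omega\big(\lambda^{1-2^{-k}}\big)$ if $m\ge\sqrt\lambda$.*

*The hidden constants depend only on $k$.*

*Proof.* In Lemma 7 we have $\Lambda=\Theta(\lambda/k)$. If $\Lambda<1$, both claims follow from $t\ge1$, which holds because the answer depends on the text. So let $\Lambda\ge1$.

For (a), set every $r_g$ to
$$r:=\big\lfloor\min\big((m-1)/k,\ \Lambda^{1/(k+1)}\big)\big\rfloor\ge1.$$
Then $1+kr\le m$ and $r_gD_g\le r^{k+1}\le\Lambda$. Lemma 7 gives $t=\Omega(r^k)$.

For (b), let $2^\ell$ be the largest power of two not exceeding $\min\big(\Lambda,((m-1)/k)^2\big)$. Since $m\ge\sqrt\lambda$, we have $2^\ell=\Omega(\lambda)$. Put
$$\ell_g:=\lceil\ell/2^g\rceil\quad(0\le g\le k),\qquad r_g:=2^{\ell_{g-1}-\ell_g}.$$
Then $D_g=2^{\ell-\ell_g}$. The exponent of $r_g$ equals $\lfloor\ell_{g-1}/2\rfloor$, which is at most $\ell_g$ and at most $\ell/2$. The first bound gives $r_gD_g\le2^\ell\le\Lambda$, and the second gives $r_g\le(m-1)/k$. So Lemma 7 applies with
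$$D=2^{\ell-\lceil\ell/2^k\rceil}\ge\tfrac12\,(2^\ell)^{1-2^{-k}}=\Omega\big(\lambda^{1-2^{-k}}\big).$$
∎

The choice in (b) also works for growing $k$. For $k=\lceil\lg\lg\lg n\rceil$ and $m=1+k\lceil\sqrt{\lg n}\,\rceil$ we have $\ell_k\le1$, and Lemma 7 gives $t=\Omega(\lambda/k^2)$. All bounds hold for dictionary look-up as well, by taking the words $U_C$ as the dictionary.

**Corollary 9.** *Let $k\ge2$ be constant and $w=\Theta(\lg n)$. The following statements hold for $k$ mismatches and for $k$ differences, also for randomized indexes.*

1. *An index with query time $O(m+\mathrm{occ})$ needs $n^{1+\Omega(1)}$ words.*
2. *An index of $n\lg^{O(1)}n$ words with query time $O(m+f(n)+\mathrm{occ})$ has $f(n)=\Omega\big((\lg n/\lg\lg n)^{1-2^{-k}}\big)$.*
3. *With an index of $n\lg^{O(1)}n$ words, a PRAM with $p$ processors needs $\Omega(m^k/p)$ time for patterns of length $k<m\le(\lg n/\lg\lg n)^{1/(k+1)}$.*

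*Proof.* For the first claim, decision queries take at most $am$ probes for a constant $a$. Let $c$ be the constant in Theorem 8(a). Since $k\ge2$, there is a constant $m>k$ with $cm^k>am$. The theorem then forces $c\lambda^{k/(k+1)}\le am$. So $\lambda=O(1)$, which means $s=n^{\Omega(1)}$.

In the other two claims we have $\lambda=\Theta(\lg n/\lg\lg n)$. The second follows from Theorem 8(b) with $m=\lceil\sqrt\lambda\,\rceil=o(\lambda^{1-2^{-k}})$. The third follows from Theorem 8(a). ∎

For short patterns, the folklore method of hashing neighborhoods meets the lower bound.

**Lemma 10.** *For constant $k$ and a given $m\le\lg n$, decision queries for either distance can be answered with $O(m^k)$ probes in $O(nm^k)$ cells.*

*Proof.* Let $\star$ be a new symbol. Take all substrings of $T$ with lengths between $m-k$ and $m+k$, and replace at most $k$ symbols by $\star$ in every possible way. Store random $O(\lg n)$-bit fingerprints of these $O(nm^k)$ strings in a perfect hash table [12].

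A query applies at most $k$ operations to $P$ in all $O(m^k)$ ways. An operation replaces a symbol by $\star$, inserts a $\star$, or deletes a symbol; for mismatches, only the first kind is used. The pattern has an occurrence if and only if one of the results is a stored string. Each test takes $O(1)$ probes, and with high probability no fingerprint causes a false match. ∎

## 5 Approximate Pattern Matching in Small Space

We now show that the additive term can be kept at $\lg^{O(k)}n$ in linear and in compressed space. Throughout, $k$ is constant and $L:=\lceil\lg n\rceil$.

### 5.1 Listing Preimages

We need a form of function inversion [10, 13] that returns all preimages. Up to factors of $\lg\tau$, it is due to Bibbens et al. [5]. We include a short proof.

**Lemma 11.** *Let $\tau\ge2$, and let $K\ge16\tau^3$ be prime. Let $\varphi$ map $\mathbb Z_K$ to a range of $O(K/\tau)$ consecutive integers, with at most $\tau$ preimages per value. Suppose that $\varphi$ can be evaluated in time $E$. Then $O((K/\tau)\lg\tau)$ words suffice to list any set $\varphi^{-1}(y)$ in $O(E\tau^3\lg\tau)$ worst-case time.*

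*Proof.* We first describe one *round*. For every $y$ in the range, store independent random $a_y,b_y\in\mathbb Z_K$. For each *color* $j\in[16\tau^2]$, let $\psi_j(y):=a_yj+b_y$. Every $\psi_j$ is a uniformly random function, and these functions are pairwise independent.

For each color, generate $\nu:=\lfloor K/(2\tau^3)\rfloor$ *chains* $z_1,\dots,z_\tau$, where $z_1$ is random and $z_{i+1}=\psi_j(\varphi(z_i))$. A chain is *clean* if its values $\varphi(z_i)$ are distinct and appear in no other chain of its color. For each clean chain, store $z_1$ in a perfect hash table under the key $(j,\varphi(z_\tau))$. A round takes $O(K/\tau)$ words.

Given $y$, we do the following for each color $j$. Starting from $y$, we iterate $y'\mapsto\varphi(\psi_j(y'))$ for at most $\tau$ steps, until $(j,y')$ is a stored key. We then regenerate that chain and report its elements with value $y$. This takes $O(E\tau)$ time per color. It finds every preimage on a clean chain, because the first key met is then the key of that chain.

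Fix $z\in\mathbb Z_K$ and a color, and put $\delta:=\tau^3/K$. A given chain has distinct values and contains $z$ at a given position with probability at least $(1-\delta)/K$. Now expose the other chains. The first of their elements that shares a value with the given chain must be a freshly drawn uniform element. There are at most $(\nu-1)\tau$ draws, and each hits with probability at most $\tau^2/K$.

The events for different chains and positions are disjoint. So $z$ lies on a clean chain of this color with probability at least
$$\frac{\nu\tau}K(1-\nu\delta)\ge\frac1{8\tau^2}.$$
By pairwise independence and Chebyshev's inequality, a round misses $z$ with probability at most $1/2$.

After $\lceil\lg\tau\rceil$ independent rounds, at most $K/\tau$ elements are missed in expectation. We fix an outcome that misses at most $2K/\tau$ elements, and store these explicitly, grouped by their values. ∎

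### 5.2 Removing One Error

Let $x_i$ be the suffix $T[i..n]$ followed by infinitely many copies of a new padding symbol. For a finite string $q$ and an infinite string $x$, let $d(q,x)$ be the least edit distance between $q$ and a prefix of $x$. Position $i$ is a $k$-difference occurrence if and only if $d(P,x_i)\le k$.

We use two standard facts (cf. [15]). Removing a common prefix from $q$ and $x$ does not change $d$. Further, if $q$ and $x$ first differ at position $j\le|q|$, then $d(q,x)=1+\min(d_1,d_2,d_3)$, where
$$d_1=d(q[j{+}1..],x[j{+}1..]),\quad d_2=d(q[j{+}1..],x[j..]),\quad d_3=d(q[j..],x[j{+}1..]).\tag{3}$$

Fix an infinite *pivot* string $z$ and a symbol $\#$. If a string $y$ first differs from $z$ at position $j$, we define four operations on $y$:

* *replace* $y[j]$ by $z[j]$;
* *delete* $y[j]$;
* *insert* $z[j]$ before $y[j]$;
* *mask* $y[j]$ by overwriting it with $\#$.

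The operations are undefined if $y$ is a prefix of $z$ or equal to it. A *move* turns $(q,x)$ into $(q',x')$. It either masks both strings, or applies one of the first three operations to one string and keeps the other. So there are seven moves. In each of them, $x'$ does not depend on $q$, and $q'$ does not depend on $x$.

We order strings lexicographically, with a proper prefix being smaller.

**Lemma 12.** *Suppose that $\#$ occurs neither in $q$ nor in $x$.*

1. *Every defined move satisfies $d(q,x)\le d(q',x')+1$.*
2. *If $q$ is not a prefix of $x$, and $x\le z<q$ or $q<z\le x$, then some move satisfies $d(q',x')=d(q,x)-1$.*

*Proof.* A single edit of one string changes $d$ by at most one. For masking, take an optimal alignment for $d(q',x')$ and restore the two masked symbols. Only a column that aligns the two copies of $\#$ can become more expensive. This proves the first claim.

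For the second claim, let $j$ be the first position where $q$ and $x$ differ. Since $z$ lies between them, it shares their first $j-1$ symbols. There are three cases.

* If $z[j]=q[j]$, then replacing, inserting, and deleting in $x$ yield $d_1$, $d_2$, and $d_3$.
* If $z[j]=x[j]$, then replacing, deleting, and inserting in $q$ yield $d_1$, $d_2$, and $d_3$.
* Otherwise, both strings first differ from $z$ at $j$. Masking, deleting in $q$, and deleting in $x$ yield $d_1$, $d_2$, and $d_3$. ∎

For mismatches, we let $d(q,x)$ be the Hamming distance between $q$ and $x[1..|q|]$, and use only replacing and masking. Lemma 12 remains true. In this case, at most $k$ positions near the end of $T$ satisfy $d(P,x_i)\le k$ without being occurrences, and we discard them.

### 5.3 The Index

An *item* $(x,i)$ consists of an infinite string and a text position. The *tree* of a sorted list of items is a single leaf, called a *bucket*, if the list has at most $\tau$ items. Otherwise we split the list into two halves and make their trees the children of a new node. This node stores the first item of the right half, whose string is the pivot of the node. A string $q$ *descends* to the left if it is smaller than the pivot, and to the right otherwise.

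On level $0$ there is one tree, built on the items $(x_i,i)$. Now let $v$ be an inner node on a level $h<k$. For each child $v'$ of $v$ and each move $\mu$, we build a tree $\mathcal T(v',\mu)$ on level $h+1$. It contains $(x',i)$ for every item $(x,i)$ below $v'$ for which $x'$ is defined. The move uses the pivot of $v$ and a new symbol $\#_{h+1}$.

We store all nodes, but not the contents of the buckets.

**Theorem 13.** *Let $k$ be constant and $2\le\tau\le\lg^{O(1)}n$. With $O(n\lg^kn\cdot\lg\tau/\tau)$ words on top of a base index, all $k$-difference or $k$-mismatch occurrences can be reported in*
$$O\big(t_0\,(m+(\tau^3\lg^kn+\tau^2\,\mathrm{occ})\lg n\lg\tau)\big)$$
*worst-case time. In particular:*

1. *With $O(n)$ words, the time is $O\big(m+(\lg^{4k+1}n+\mathrm{occ}\cdot\lg^{2k+1}n)(\lg\lg n)^4\big)$.*
2. *With $|\mathrm{CSA}|+O(n)$ bits, the time is $O\big(t_{\mathrm{SA}}(m+\lg^{4k+4}n+\mathrm{occ}\cdot\lg^{2k+3}n)(\lg\lg n)^5\big)$.*

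*Proof.* Every item arises from a suffix by at most $k$ edits. Apart from the padding, its string therefore consists of $O(1)$ *pieces*, each a substring of $T$ or a single symbol. Such a string takes $O(1)$ words, and we find the first difference between two of them in $O(t_0)$ time.

**Space.** Every tree has height at most $L$. An item on level $h$ is identified by its *name*. The name consists of the position $i$ and, for each of the $h$ earlier levels, the depth of the node and the move that was applied. We number the $O(nL^k)$ possible names by elements of $\mathbb Z_K$, for a prime $K=\Theta(nL^k)$.

In a tree with inner nodes, every bucket has at least $\tau/2$ items. So there are at most $2K/\tau$ inner nodes in total. Each of them has 14 trees attached, so the number of all nodes is $O(K/\tau)$.

Let $\varphi$ map a name to the bucket of its item. We evaluate $\varphi$ in $O(Lt_0)$ time by following the item through at most $k+1$ trees, comparing it with the stored items. A number $z$ that names no item is mapped to a dummy bucket numbered $\lfloor z/\tau\rfloor$. By Lemma 11, we can list the positions in any bucket in $O(t_0L\tau^3\lg\tau)$ time, within the claimed space.

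**Preparing the pattern.** We repeatedly cut from $P$ the longest prefix occurring in $T$, together with one further symbol. If $P$ has an occurrence, it consists of at most $k+1$ substrings of $T$, with at most one symbol between consecutive ones. The cutting then ends after at most $k+1$ steps. If it does not, we report nothing.

This takes $O(mt_0)$ time and represents $P$ by $O(1)$ pieces. Afterwards we can test whether $d(P,x_i)\le k$ in $O(t_0)$ time, by branching on (3) to depth $k$.

**Searching.** A *call* receives a tree on some level $h$ and a string $q$. The first call receives the tree on level $0$ and $P$. A call does two things.

1. It descends with $q$ and with $q\infty$, where $\infty$ is larger than all symbols. It lists the two buckets reached and all buckets between them. It reports every listed position that passes the test.
2. If $h<k$, it visits every inner node $v$ on the path of $q$. Let $v'$ be the child of $v$ that $q$ does not enter. For every move $\mu$ for which $q'$ is defined, it makes a call with $\mathcal T(v',\mu)$ and $q'$.

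At the end we remove duplicates by sorting.

**Correctness.** Only positions passing the test are reported. Conversely, we claim that a call on level $h$ leads to the listing of $i$ whenever its tree has an item $(x,i)$ with $d(q,x)\le k-h$.

If $q$ is a prefix of $x$, or if the item lies in the bucket reached by $q$, then step 1 lists it. Otherwise $d(q,x)\ge1$, so $h<k$. Moreover, the item lies below a child $v'$ that $q$ does not enter, and the pivot of the parent lies between $q$ and $x$. By Lemma 12(2), one of the calls for $v'$ has $d(q',x')\le k-h-1$. The claim follows by induction on $k-h$, and for $h=0$ it shows that all occurrences are reported.

**Time.** Every call makes at most $7L$ further calls, so there are $O(L^k)$ calls. Each takes $O(Lt_0)$ time apart from listing and testing, and has at most two outer buckets.

A bucket strictly between the outer ones has at least $\tau/2$ items, and all their strings start with $q$. Applying Lemma 12(1) on each level shows that their positions satisfy $d(P,x_i)\le k$.

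A position occurs at most once per tree, and it lies below at most one of the children $v'$ of a call. Hence it occurs in the trees of at most $7^h$ calls on level $h$. In total we therefore list $O(L^k+\mathrm{occ}/\tau)$ buckets. This dominates the time for testing and sorting, and gives the claimed bound.

The two special cases follow with $\tau=\lceil L^k\lg L\rceil$ and $\tau=\lceil L^{k+1}\lg L\rceil$, using the two base indexes of Section 2.3. ∎
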